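# Gaussian sources are worst for distributed compression: a proof without the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shomorony, Avestimehr, Asnani and Weissman proved that, among all sources with a given covariance, the Gaussian source is the hardest to compress with $k$ separate encoders under quadratic distortion. We give a one-page proof based on an exact identity. If any code is preceded by a common random rotation and a suitable random gain, its average error on any fixed data equals its error on a Gaussian source with the empirical covariance of that data. The theorem then follows from the law of large numbers and Fatou's lemma.

## 1. The theorem

A *source* is an i.i.d. sequence of random vectors in $\mathbb R^k$ with mean zero and covariance $K$. (A nonzero mean can be subtracted by the encoders and restored by the decoder.) We write a block of $n$ source vectors as one row vector
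$$x=(x_1,\dots,x_k)\in\mathbb R^{nk},$$
where $x_m\in\mathbb R^n$ is the part seen by encoder $m$. A block has covariance $\Sigma=K\otimes I_n$.

A *code* of blocklength $n$ and rates $R_1,\dots,R_k$ consists of Borel encoders $f_m:\mathbb R^n\to\{1,\dots,M_m\}$, with $M_m\le 2^{nR_m}$, and decoders $g_m$ that map the $k$ messages to $\mathbb R^n$. Its $m$-th error on a block $x$ is
$$\ell_m(x)=\frac1n\big\|x_m-g_m\big(f_1(x_1),\dots,f_k(x_k)\big)\big\|^2 .$$
The vector $(R_1,\dots,R_k,D_1,\dots,D_k)$ is *achievable* for a source if some code with these rates has $\mathbb E\,\ell_m(x)\le D_m$ for all $m$.

**Theorem.** *If $(R_1,\dots,R_k,D_1,\dots,D_k)$ is achievable for the Gaussian source with covariance $K$, then for every $\epsilon>0$ the vector $(R_1,\dots,R_k,D_1+\epsilon,\dots,D_k+\epsilon)$ is achievable for every source with covariance $K$.*

This implies Theorem 1 of [1], which also allows each rate to grow by $\epsilon$. The matrix $K$ may be singular. The source need not have a density or moments beyond the second, and the resulting code is deterministic.

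## 2. Previous work and what is new

Wagner, Tavildar and Viswanath proved the worst-case property for two encoders by determining the Gaussian rate region [3]. The general theorem is due to Shomorony, Avestimehr, Asnani and Weissman [1], who adapted a method of Shomorony and Avestimehr [4]. The same four authors extended it to arbitrary memoryless networks, with slack only in the distortions [2].

The proofs in [1] and [2] are the only proofs for general $k$ that I know of. Both have two substantial parts.

1. **A central limit theorem.** The samples are mixed by a real Fourier matrix and interleaved. Lindeberg's theorem and the Cramér–Wold device show that the output converges weakly to a Gaussian, along any sequence of rows of the matrix.
2. **A modification of the code.** Weak convergence does not control the expectation of a merely measurable error function. So the code is first replaced by one that is continuous almost everywhere. In [1], the encoder cells are approximated by unions of rectangles, following [5]. In [2], a series of lemmas reduces to encoders of finite precision.

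A continuous-mapping and dominated-convergence argument then combines the two parts.

**The proof below needs neither part.** Its new ingredient is identity (4), which holds exactly for every code, every data matrix and every number of blocks. It reduces the theorem to comparing two Gaussian laws with nearby covariances. Their densities are close, so discontinuities of the code do not matter, and the given code is used unchanged. Apart from elementary properties of Gaussian vectors and uniformly random orthogonal matrices, we use only Tonelli's theorem, Fatou's lemma and the strong law of large numbers.

Two ingredients have earlier uses. Rotating randomly, quantizing and rotating back is a standard technique; see [6] and the account in [7]. The law of our gain, a rescaled $\chi_{b+2}$ variable with inverse-square weight, appears in the randomized Gaussian quadrature rules of Genz and Monahan [8]. The observation here is that a decoder which undoes the gain produces exactly this weight under quadratic distortion.

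## 3. Proof

If $K=0$, every source is identically zero and there is nothing to prove, so assume $K\ne0$. Fix a code of blocklength $n$ that achieves the given vector for the Gaussian source. The decoders take finitely many values, so there is a constant $c$ with
$$0\le \ell_m(x)\le c\,(1+\|x\|^2)\qquad\text{for all }x\text{ and }m. \tag{1}$$
For a positive semidefinite $nk\times nk$ matrix $S$, put
$$\Delta_m(S)=\mathbb E\,\ell_m(z),\qquad z\sim N(0,S).$$
The hypothesis is that $\Delta_m(\Sigma)\le D_m$ for all $m$.

### Step 1. An exact identity

Stack $b$ blocks as the rows of a matrix $X=[X_1|\cdots|X_k]$, so that encoder $m$ sees the $b\times n$ matrix $X_m$. Let $A=\rho U$, where $\rho>0$ and $U$ is a $b\times b$ orthogonal matrix with rows $u_1,\dots,u_b$. Define a code $C_A$ of blocklength $nb$ as follows.

* Encoder $m$ applies $f_m$ to each row of $AX_m$.
* The decoder applies $g_m$ row by row to get an estimate $Y_m$ of $AX_m$, and outputs $A^{-1}Y_m$.

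Encoder $m$ has $M_m^b$ possible messages, so the rates are unchanged. Since $U$ preserves the Frobenius norm, the $m$-th error of $C_A$ on $X$ is
$$L_m(A,X)=\frac{\|X_m-A^{-1}Y_m\|_F^2}{nb}
=\frac{\|AX_m-Y_m\|_F^2}{nb\,\rho^2}
=\frac1b\sum_{i=1}^b\rho^{-2}\,\ell_m(\rho\,u_iX). \tag{2}$$

Now choose $A$ at random. Let $w\sim N(0,I_b/b)$ be a row vector, and give $\rho$ the law
$$\Pr(\rho\in B)=\mathbb E\big[\|w\|^2\,\mathbf 1\{\|w\|\in B\}\big].$$
This is a probability law on $(0,\infty)$ because $\mathbb E\|w\|^2=1$. Let $U$ be uniform (Haar) on the orthogonal group, with $w,\rho,U$ independent.

Each $u_i$ is uniform on the unit sphere, so $\|w\|u_i$ has the same law as $w$. The weight $\|w\|^2$ in the law of $\rho$ cancels the factor $\rho^{-2}$. Hence, for fixed $X$,
$$\mathbb E\big[\rho^{-2}\ell_m(\rho\,u_iX)\big]=\mathbb E\,\ell_m(\|w\|\,u_iX)=\mathbb E\,\ell_m(wX). \tag{3}$$
The vector $wX$ is a linear image of a Gaussian vector, and its law is $N(0,X^{\mathsf T}X/b)$. So (2) and (3) give
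$$\boxed{\ \mathbb E_A\,L_m(A,X)=\Delta_m\big(X^{\mathsf T}X/b\big)\quad\text{for every matrix }X.\ } \tag{4}$$

### Step 2. Passing to the true covariance

Let the rows of $X$ be the first $b$ blocks of any source with covariance $K$, independent of $A$. Put $S_b=X^{\mathsf T}X/b$. Then $\mathbb E S_b=\Sigma$, and $S_b\to\Sigma$ almost surely by the strong law. We claim that
$$\limsup_{b\to\infty}\ \mathbb E\,\Delta_m(S_b)\le\Delta_m(\Sigma). \tag{5}$$

Let $V$ be the range of $\Sigma$, which is all of $\mathbb R^{nk}$ if $K$ is nonsingular. If $S$ has range $V$, regard it as an invertible operator on $V$, and let
$$p_S(z)=\det(2\pi S)^{-1/2}\,e^{-\langle z,\,S^{-1}z\rangle/2},\qquad z\in V,$$
be the density of $N(0,S)$ on $V$. For all other $S$, set $p_S=0$.

Every block $x$ lies in $V$ almost surely, since $\mathbb E\langle v,x\rangle^2=0$ for $v\in\ker\Sigma$. So the range of $S_b$ is contained in $V$. Since $S_b\to\Sigma$, almost surely this range equals $V$ for all large $b$, and $p_{S_b}\to p_\Sigma$ pointwise.

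By (1), the function $h(z)=c(1+\|z\|^2)-\ell_m(z)$ is nonnegative. Its mean under $N(0,S)$ is
$$c(1+\operatorname{tr}S)-\Delta_m(S)\ \ge\ \int_V h\,p_S ,$$
with equality when $S$ has range $V$. Put $S=S_b$, take expectations, and apply Fatou's lemma to the double integral $\mathbb E\int_V$:
$$
\begin{aligned}
c(1+\operatorname{tr}\Sigma)-\limsup_b\,\mathbb E\,\Delta_m(S_b)
&\ \ge\ \liminf_b\ \mathbb E\int_V h\,p_{S_b}\\
&\ \ge\ \int_V h\,p_\Sigma\ =\ c(1+\operatorname{tr}\Sigma)-\Delta_m(\Sigma).
\end{aligned}
$$
This proves (5).

### Step 3. Time sharing

Let $d_m(A)=\mathbb E_X L_m(A,X)$ be the $m$-th distortion of $C_A$ on our source. By Tonelli's theorem, (4) and (5), we can fix $b$ so that
$$\mathbb E_A\,d_m(A)=\mathbb E\,\Delta_m(S_b)<D_m+\epsilon\qquad\text{for all }m.$$
Apply the strong law to independent copies of the integrable vector $(d_1(A),\dots,d_k(A))$. It shows that there exist $T$ and matrices $A_1,\dots,A_T$ with
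$$\frac1T\sum_{t=1}^T d_m(A_t)<D_m+\epsilon\qquad\text{for all }m. \tag{6}$$

Fix these matrices, and use $C_{A_1},\dots,C_{A_T}$ on consecutive segments of the source. The result is a deterministic code of blocklength $nbT$. Encoder $m$ has $M_m^{bT}\le 2^{nbTR_m}$ possible messages, and the $m$-th distortion is the left side of (6). This proves the theorem. $\qquad\blacksquare$

## 4. Two remarks

Neither remark is needed for the theorem.

**An example of the identity.** Take $k=n=b=1$ and the one-bit quantizer with reproduction points $\pm a$ and threshold $0$. On a fixed number $x$, the code $C_A$ has error $(|x|-a/\rho)^2$. Here $\mathbb E\rho^{-1}=\mathbb E|w|=\sqrt{2/\pi}$ and $\mathbb E\rho^{-2}=1$, so the average error is
$$x^2-2a|x|\sqrt{2/\pi}+a^2 .$$
This is the distortion of the same quantizer on $N(0,x^2)$, as (4) asserts.

**General networks.** The same proof gives Theorem 1 of [2]. There the $k$ source components are sent to $k$ destinations over a fixed memoryless network. The claim is that distortions achievable for the Gaussian source are achievable, within any $\epsilon>0$, for every source with the same covariance.

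Take a scheme for the Gaussian source, and clip each coordinate of each reconstruction $\hat x_m$ to $[-\tau,\tau]$. The resulting squared error is at most $2\|x_m\|^2+2\|\hat x_m\|^2$, which is integrable because the original distortion is finite. By dominated convergence, clipping adds less than $\epsilon/2$ to each Gaussian distortion when $\tau$ is large.

Let $\ell_m(x)$ be the error of the clipped scheme on the block $x$, averaged over the network noise. It satisfies (1). Let $C_A$ run this scheme afresh on each row of $AX$, with each destination applying $A^{-1}$ at the end. Since the network is memoryless, (2) holds with the squared norms averaged over the noise. Steps 1–3 now apply with $\epsilon/2$ in place of $\epsilon$, and the number of network uses per source sample is unchanged.
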